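\documentclass{amsart}
\usepackage{amssymb,amsthm,parskip}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\mi}{\varnothing}
\newcommand{\bd}{\partial}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\RFib}{\operatorname{RFib}}
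\newcommand{\ihom}{\underline{\operatorname{hom}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Cubical models of $(\infty,1)$-categories over every box category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Box$ be any monoidal category of monotone maps between the posets $[1]^n$ that contains the faces and degeneracies. We show that presheaves on $\Box$ carry a model structure whose fibrant objects are those with fillers for inner open boxes, and for which triangulation is a Quillen equivalence with the Joyal model structure. This covers cartesian and symmetric cubical sets without connections. The cofibrations are generated by the boundary inclusions. We determine exactly when they can be replaced by all monomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

A category of cubical sets depends on the choice of a box category $\Box$, which specifies the maps between the posets $[1]^n$ that are allowed to act. All of the usual choices are test categories \cite{BM17}, so all of them model $\infty$-groupoids.

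For $(\infty,1)$-categories, Doherty, Kapulkin, Lindsey and Sattler \cite{DKLS} constructed the cubical Joyal model structure over the four box categories generated by faces, degeneracies and, optionally, connections. When a connection is present, they proved it Quillen equivalent to the Joyal model structure on $\sSet$. Such comparisons have since been obtained one family at a time, and we aim to treat all box categories at once.

\begin{center}
\begin{tabular}{|l|c|}
\hline
maps besides faces and degeneracies & comparison with $\sSet$ \\ \hline
one or both connections & \cite{DKLS} \\
all monotone maps & \cite{HR22} \\
none & \cite{Doh23} \\
symmetries together with connections & \cite{Doh26} \\
arbitrary & this paper \\ \hline
\end{tabular}
\end{center}

For us, a \emph{box category} is any category of monotone maps between the posets $[1]^n$ that contains the faces and degeneracies and is closed under $\varphi\mapsto\varphi\times\id_{[1]}$. We write $\cSet$ for its category of presheaves.

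\begin{theorem*}[cf.\ Theorem \ref{main}]
For every box category, there is a model structure on $\cSet$ such that:
\begin{itemize}
\item the boundary inclusions $\bd\Box^n\to\Box^n$ generate the cofibrations;
\item an object is fibrant if and only if all of its inner open boxes have fillers;
\item a map of fibrant objects is a weak equivalence if and only if it is a DK-equivalence;
\item triangulation $T\colon\cSet\to\sSet$ is a left Quillen equivalence to the Joyal model structure.
\end{itemize}
The same weak equivalences also form a model structure with the monomorphisms as cofibrations.
\end{theorem*}

We comment on the scope of this statement and on its proof.

First, for the box categories of \cite{DKLS} the boundary inclusions generate all monomorphisms, so the statement specializes to the main theorem of that paper. To our knowledge it is new already for symmetric cubical sets without connections and for cartesian cubical sets. Neither monotonicity nor the closure condition can be dropped (Remarks \ref{reversal} and \ref{closure}).

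Second, one would like the theorem of \cite{DKLS} to hold word for word, with all monomorphisms as cofibrations. This is false in general, and we find the exact extent to which it is true.

\begin{theorem*}[cf.\ Theorems \ref{mono} and \ref{planar}]
Consider model structures on $\cSet$ whose cofibrations are the monomorphisms.
\begin{enumerate}
\item There is one for which $T$ is a left Quillen equivalence if and only if $T$ preserves monomorphisms. This holds for symmetric and for cartesian cubes, with or without connections, but not for all box categories.
\item There is one whose fibrant objects and weak equivalences between them are as above if and only if every map of $\Box$ is a product of maps to $[1]$ and $[1]^0$ followed by the inclusion of a face.
\end{enumerate}
\end{theorem*}

Third, the earlier methods do not reach this generality. Those of \cite{Doh23,Doh26} rest on showing that the unit $A\to i^*i_!A$ is a weak equivalence, where $i\colon\Box_\mi\to\Box$ is the inclusion of the minimal box category. This fails for symmetric cubes without connections, where $i^*\Box^2$ is a $2$-sphere. The argument of \cite{HR22} uses that $T$ has a left adjoint and a fully faithful right adjoint. We instead define weak equivalences by a derived triangulation $L$, and prove two facts about it. A retract argument shows that $L$ inverts every map whose restriction to $\Box_\mi$ is a trivial fibration. A study of slices shows that, on objects with inner open box fillers, $L$ may be computed after restriction to $\Box_\mi$.

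We take the case $\Box=\Box_\mi$, due to \cite{DKLS,Doh23}, as an input. We also borrow the factorization into active maps and faces from \cite{Doh26}, and the invariance of right fibrations of simplicial spaces from \cite{BdB16,Ras17,BS23}. Related model structures for $\infty$-groupoids appear in \cite{Isa11,ACCRS,CS25,KR25}. We do not treat the cubical models of $(\infty,n)$-categories of \cite{CKM25}.

Section \ref{s:background} fixes notation and recalls the results we use. Section \ref{s:model} builds the model structure, and Section \ref{s:slices} studies slices. These are combined in Section \ref{s:comparison} to prove the main theorem. Sections \ref{s:mono} and \ref{s:planar} prove the two parts of the second theorem.

\section{Box categories and simplicial spaces}\label{s:background}

\subsection{Box categories and cubical sets}

We use the letter $P$ for a poset of the form $[1]^n$, $n\geq0$, and write $\bot,\top$ for its least and greatest elements. Posets are identified with their nerves. The category $\Box_\mi$ is generated by the face maps, which insert a constant coordinate, and the degeneracies, which delete a coordinate.

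\begin{definition}\label{box}
A \emph{box category} is a subcategory $\Box$ of the category of posets whose objects are the $[1]^n$, which contains $\Box_\mi$, and which contains $\varphi\times\id_{[1]}$ whenever it contains $\varphi$.
\end{definition}

Fix a box category, with inclusion $i\colon\Box_\mi\to\Box$. The product of posets gives a functor $\mu\colon\Box\times\Box_\mi\to\Box$. We have adjunctions $i_!\dashv i^*$ and $T\dashv U$, where $T\Box^n=(\Delta^1)^n$. A subscript $\mi$ indicates the corresponding construction for $\Box_\mi$; thus $Ti_!=T_\mi$.

A \emph{face} of $P$ is an interval $[u,v]\subseteq P$. It is the image of a unique composite of face maps, its \emph{inclusion}, which has a retraction in $\Box_\mi$. So a map of $\Box$ with image in a face factors through the inclusion by a unique map of $\Box$. A monotone map is \emph{active} if it preserves least and greatest elements. Every map $\varphi$ of $\Box$ is uniquely an active map followed by the inclusion of a face, namely $[\varphi\bot,\varphi\top]$. Let $\bd\Box^n\subseteq\Box^n$ consist of the maps that are not active.

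\begin{lemma}\label{boundary}
The functor $i_!$ takes $\bd\Box^n_\mi\to\Box^n_\mi$ to $\bd\Box^n\to\Box^n$.
\end{lemma}

\begin{proof}
Among the proper faces through which a non-active map factors there is a least one. Hence $\bd\Box^n$ is the colimit of its faces over the poset of proper faces. The same holds over $\Box_\mi$, and $i_!$ preserves colimits and representables.
\end{proof}

A map is \emph{cellular} if it lies in the saturation of the boundary inclusions. Cellular maps are monomorphisms. In $\cSet_\mi$ the converse holds, so $i_!$ takes monomorphisms to cellular maps. A map $f$ has the right lifting property against cellular maps if and only if $i^*f$ is a trivial fibration, i.e., has it against monomorphisms.

For $X\in\cSet$ and $A\in\cSet_\mi$, define $X^A\in\cSet$ by
\[ X^A(P)=\cSet_\mi\big(A,X(P\times-)\big). \]
In terms of the two internal homs of the geometric product on $\cSet_\mi$,
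\[ i^*(X^A)=\ihom_L(A,i^*X),\qquad X([1]^m\times-)=\ihom_R(\Box^m_\mi,i^*X). \]
The functor $(-)^A$ has a left adjoint $-\otimes A$, with $\Box^m\otimes\Box^n_\mi=\Box^{m+n}$. Comparing on representables gives $T(X\otimes A)\cong TX\times T_\mi A$, and therefore $(UY)^A\cong U(Y^{T_\mi A})$.

\subsection{Model structures}

For $n\geq2$, the $(j,\varepsilon)$-\emph{open box} is the union of the facets of $\Box^n_\mi$ other than $x_j=\varepsilon$. Its \emph{critical edge} is the edge in direction $j$ whose other coordinates equal $1-\varepsilon$. Collapsing this edge in both the open box and the cube gives an \emph{inner open box inclusion}. An object of $\cSet_\mi$ is a \emph{cubical quasicategory} if it has the extension property against these maps. A map of cubical quasicategories is a \emph{DK-equivalence} if it induces an equivalence of homotopy categories and homotopy equivalences of mapping spaces \cite[\S7]{DKLS}. We write $K\in\cSet_\mi$ for the invertible interval of \cite{DKLS}, which has two vertices $0$ and $1$.

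\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \textup{\cite[\S4, Thm.~7.10]{DKLS}} There is a model structure on $\cSet_\mi$, monoidal for the geometric product, whose cofibrations are the monomorphisms and whose fibrant objects are the cubical quasicategories. The weak equivalences between fibrant objects are the DK-equivalences. The fibrations between them are the maps with the right lifting property against the inner open box inclusions and the two maps $\Box^0_\mi\to K$. These two maps are trivial cofibrations.
\item \textup{\cite[App.~A]{Doh23}} The adjunction $T_\mi\dashv U_\mi$ is a Quillen equivalence with the Joyal model structure.
\end{enumerate}
\end{theorem}

We call $X\in\cSet$ a \emph{cubical quasicategory} if $i^*X$ is one, and a map $f$ between such objects a \emph{DK-equivalence} if $i^*f$ is one.

\begin{theorem}[Smith, {\cite[Thm.~1.7]{Bek00}}]\label{smith}
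Let $I$ be a set of maps in a locally presentable category, and let $W$ be an accessible, accessibly embedded class of maps satisfying two-out-of-three. Suppose that $W$ contains the maps with the right lifting property against $I$, and that its intersection with the saturation of $I$ is closed under pushout and transfinite composition. Then there is a model structure with weak equivalences $W$ and generating cofibrations $I$.
\end{theorem}

If a functor to a presentable $\infty$-category preserves filtered colimits, then the maps it inverts form an accessible, accessibly embedded class \cite[Prop.~5.4.6.6]{HTT}.

We also use the following criterion \cite[Cor.~1.3.16]{Hov99}. A left Quillen functor whose domain has all objects cofibrant is a Quillen equivalence if it reflects weak equivalences and the counit is a weak equivalence at fibrant objects.

\subsection{Simplicial spaces}

Let $\Sp$ and $\Cat$ be the $\infty$-categories of spaces and of $\infty$-categories, and let $\Psh(-)$ denote presheaves of spaces. We regard simplicial sets as objects of $\Cat$ through the Joyal model structure. This preserves finite products, filtered colimits, and pushouts along monomorphisms.

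Let $\ac\colon\Psh(\Delta)\to\Cat$ be the colimit-preserving extension of $[n]\mapsto[n]$. By \cite{Rez01,JT07}, its right adjoint $N$ is fully faithful with image the complete Segal spaces, and $\ac$ takes a simplicial set, viewed as a discrete simplicial space, to the corresponding object of $\Cat$. Every object of $\ac B$ is equivalent to the image of a point of $B_0$.

For a quasicategory $Y$ and a vertex $b$, put $Y^{/b}=Y^{\Delta^1}\times_Y\{b\}$, using evaluation at $1$. We use the following standard facts \cite[Chs.~3--4]{Cis19}.
\begin{itemize}
\item Evaluation at $0$ is a right fibration $Y^{/b}\to Y$. It is a trivial fibration when $b$ is terminal. The identity of $b$ is terminal in $Y^{/b}$.
\item If $E\to Y$ is a right fibration, then $E^{\Delta^1}\to Y^{\Delta^1}\times_YE$ is a trivial fibration. Moreover, on spaces of functors,
\begin{equation}\label{top}
\Map(P,E)\simeq\Map(P,Y)\times_{\Map(\top,Y)}\Map(\top,E).
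\end{equation}
\end{itemize}

A map $B'\to B$ of simplicial spaces is a \emph{right fibration} if the last vertex induces equivalences $B'_k\simeq B_k\times_{B_0}B'_0$ for all $k$. The next lemma is known; see \cite{BdB16,Ras17} and \cite[Cor.~2.10]{BS23}. We include a proof of the form we need.

\begin{lemma}\label{rfib}
If $B'\to B$ is a right fibration of simplicial spaces, then $\ac B'\to\ac B$ is a right fibration. Its fibre over $a\in B_0$ is naturally equivalent to the fibre of $B'_0\to B_0$ over $a$.
\end{lemma}

\begin{proof}
Being a right fibration is stable under pullback and can be tested after pullback along all maps $\Delta^n\to B$. Descent in $\Psh(\Delta)$ therefore gives $\RFib(B)\simeq\lim_{\Delta^n\to B}\RFib(\Delta^n)$. The total space of a right fibration over a complete Segal space is a complete Segal space \cite[Cor.~1.19]{BdB16}. So straightening gives $\RFib(NC)\simeq\Fun(C^\op,\Sp)$, naturally in $C\in\Cat$.

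Take $C=\ac B=\colim_{\Delta^n\to B}[n]$. Since $\Fun((-)^\op,\Sp)$ turns colimits into limits, pullback $\RFib(NC)\to\RFib(B)$ is an equivalence. Thus $B'\simeq B\times_{NC}NE$ for a right fibration $E\to C$. Base change along a right fibration preserves colimits in $\Cat$ \cite{AF20}, so
\[ \ac B'\simeq\colim_{\Delta^n\to B}\,[n]\times_CE\simeq E. \]
Both assertions follow.
\end{proof}

\begin{corollary}\label{criterion}
Let $g\colon A\to B$ be a map of simplicial spaces that is an equivalence in degree $0$. Suppose that for every $b\in A_0$ there are:
\begin{itemize}
\item right fibrations $A'\to A$ and $B'\to B$, and a map $A'\to B'$ over $g$ that is an equivalence in degree $0$;
\item a point $t\in A'_0$ over $b$ whose images in $\ac A'$ and $\ac B'$ are terminal.
\end{itemize}
Then $\ac g$ is an equivalence.
\end{corollary}

\begin{proof}
The functor $\ac g$ is essentially surjective. By Lemma \ref{rfib}, $\ac A'\to\ac A$ and $\ac B'\to\ac B$ are right fibrations. Having terminal objects, they are represented by $b$ and $gb$. By the Yoneda lemma, the map between their fibres over $a$ and $ga$ is $\Map_{\ac A}(a,b)\to\Map_{\ac B}(ga,gb)$. By Lemma \ref{rfib} again, it is the map between the fibres of $A'_0\to A_0$ and $B'_0\to B_0$, which is an equivalence.
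\end{proof}

\section{Model structure on cubical sets}\label{s:model}

In this section we define the weak equivalences and show that they belong to a model structure.

Let $L\colon\Psh(\Box)\to\Cat$ be the colimit-preserving extension of $P\mapsto P$. Viewing $X\in\cSet$ as a presheaf of discrete spaces, we have $LX=\colim_{\Box/X}P$, with the colimit taken in $\Cat$. There are natural maps
\[ \kappa_Z\colon L_\mi i^*Z\to LZ\quad(Z\in\Psh(\Box)),\qquad \lambda_X\colon LX\to TX\quad(X\in\cSet). \]
The inclusion $\cSet\to\Psh(\Box)$ preserves filtered colimits and pushouts along monomorphisms, so $L$ does too.

\begin{definition}
A map of cubical sets is a \emph{weak equivalence} if $L$ inverts it.
\end{definition}

\begin{lemma}\label{LT}
If $f\colon X\to X'$ is cellular, then $Tf$ is a monomorphism and the map $TX\sqcup_{LX}LX'\to TX'$ is an equivalence in $\Cat$.
\end{lemma}

\begin{proof}
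The monomorphisms with these two properties are closed under pushout, transfinite composition and retracts. So it suffices to treat $\bd\Box^n\to\Box^n$, which we do by induction on $n$. Its triangulation is a monomorphism by Lemma \ref{boundary} and Theorem \ref{known}. The map $\lambda$ is an equivalence at $\Box^n$. It is also an equivalence at $\bd\Box^n$, which is built from the empty presheaf using boundary inclusions of lower dimension.
\end{proof}

In particular, for $A\in\cSet_\mi$ both $L_\mi A\to T_\mi A$ and $Li_!A\to Ti_!A=T_\mi A$ are equivalences. Hence the natural map
\begin{equation}\label{Li}
L_\mi A\longrightarrow L_\mi i^*i_!A\xrightarrow{\ \kappa\ }Li_!A
\end{equation}
is an equivalence. By Theorem \ref{known}, the maps inverted by $L_\mi$ are exactly the weak equivalences of $\cSet_\mi$.

\begin{lemma}\label{retract}
If $i^*f$ is a trivial fibration, then $f$ is a weak equivalence.
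\end{lemma}

\begin{proof}
Let $j\colon\Box\to\Box\times\Box_\mi$ be $P\mapsto(P,[1]^0)$, so that $\mu j=\id$. For $Z\in\Psh(\Box)$, the counits of the derived Kan extensions give natural maps
\[ LZ=L\mu_!j_!j^*\mu^*Z\longrightarrow L\mu_!\mu^*Z\longrightarrow LZ \]
whose composite is the identity. It therefore suffices to show that $L\mu_!\mu^*$ inverts $f$.

For $V\in\Psh(\Box\times\Box_\mi)$ there is a natural equivalence
\[ L\mu_!V\simeq\int^{P\in\Box}P\times L_\mi\big(V(P,-)\big). \]
Indeed, both sides preserve colimits in $V$, and both take the presheaf represented by $(P_1,P_2)$ to $P_1\times P_2$, naturally. Now $(\mu^*f)([1]^m,-)$ is $\ihom_R(\Box^m_\mi,i^*f)$. This is a trivial fibration, so $L_\mi$ inverts it. Hence the map of coends is an equivalence.
\end{proof}

\begin{theorem}\label{existence}
Let $I$ be any set of monomorphisms of $\cSet$ containing the boundary inclusions. Then $I$ generates the cofibrations of a model structure with the above weak equivalences.
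\end{theorem}

\begin{proof}
We apply Theorem \ref{smith}. Accessibility holds because $L$ preserves filtered colimits. Since $L$ also preserves pushouts along monomorphisms, the monomorphisms that it inverts are closed under pushout and transfinite composition. A map with the right lifting property against $I$ is a weak equivalence by Lemma \ref{retract}.
\end{proof}

We call the model structure whose cofibrations are the cellular maps the \emph{cellular model structure}. Taking for $I$ a generating set of monomorphisms gives a second model structure, Quillen equivalent to it via the identity.

\section{Slices of cubical quasicategories}\label{s:slices}

The functor $i^*$ need not preserve weak equivalences. Our goal in this section is to show that it behaves well on cubical quasicategories.

\begin{theorem}\label{kappa}
If $X\in\cSet$ is a cubical quasicategory, then $\kappa_X\colon L_\mi i^*X\to LX$ is an equivalence.
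\end{theorem}

We will deduce this from Corollary \ref{criterion}, so we first express $L$ through simplicial spaces. Let $B\colon\Psh(\Box)\to\Psh(\Delta)$ be the colimit-preserving extension of $P\mapsto NP$. Then $L=\ac\circ B$.

Let $\Act_k$ be the category of pairs $(P,s)$ with $s\colon[k]\to P$ an active monotone map. A morphism $(P,s)\to(P',s')$ is a map $\varphi$ of $\Box$ with $\varphi s=s'$. Such a $\varphi$ is necessarily active.

\begin{lemma}\label{active}
For $Z\in\Psh(\Box)$ and $X\in\cSet$ we have
\[ (BZ)_k\simeq\colim_{(P,s)\in\Act_k^\op}Z(P),\qquad (TX)_k\cong\colim_{(P,s)\in\Act_k^\op}X(P), \]
where the colimits are taken in spaces and in sets, respectively. In degree $0$ these are $Z([1]^0)$ and $X([1]^0)$, and the last vertex map is induced by restriction along $\top\colon[1]^0\to P$.
\end{lemma}

\begin{proof}
By definition, these formulas hold with $\Act_k$ replaced by the category of all pairs $(P,s)$, active or not. The inclusion of $\Act_k$ in this category has a right adjoint, which replaces $P$ by its face $[s(0),s(k)]$. So the inclusion of opposite categories is cofinal. The remaining claims hold because $\Act_0$ has the single object $[1]^0$ and $s(k)=\top$ for active $s$.
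\end{proof}

For a vertex $b$ of $X\in\cSet$, the \emph{slice} $X_{/b}$ is the fibre over $b$ of evaluation at $1$, $X^{\Box^1_\mi}\to X$. Evaluation at $0$ gives $\pi\colon X_{/b}\to X$. Slices commute with $i^*$, and $(UY)_{/b}\cong U(Y^{/b})$.

\begin{lemma}\label{terminal}
Let $F$ be either $L$ or $T$, and let $t$ be a vertex of $X\in\cSet$. If $F\pi\colon F(X_{/t})\to FX$ is an equivalence in $\Cat$, then $t$ is terminal in $FX$.
\end{lemma}

\begin{proof}
A $P$-cube of $X^{\Box^1_\mi}$ is a $(P\times[1])$-cube of $X$. This gives a functor $\Box/X^{\Box^1_\mi}\to\Box/X$, and hence a map of colimits
\[ F(X^{\Box^1_\mi})\times[1]\to FX \]
that restricts at the two ends to the two evaluations. On $X_{/t}$ it is a natural transformation from $F\pi$ to the constant functor at $t$. Its component at the degenerate edge on $t$ is the identity of $t$.

Since $F\pi$ is an equivalence, we obtain a natural transformation $\eta$ from $\id_{FX}$ to the constant functor at $t$ with $\eta_t$ invertible. By naturality, the equivalence $\eta_t\circ-$ of $\Map(c,t)$ is homotopic to the constant map at $\eta_c$. So $\Map(c,t)$ is contractible for every $c$.
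\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Choose a Reedy cofibrant cosimplicial object $J^\bullet$ of $\cSet_\mi$ with $J^0=\Box^0_\mi$ and every $J^n\to\Box^0_\mi$ a weak equivalence. For a cubical quasicategory $D\in\cSet$, put
\[ D^\flat=\colim_{[n]\in\Delta^\op}D^{J^n}\ \in\Psh(\Box). \]
The maps $D^{J^n}\to D$ induced by the vertices of $J^n$ restrict to trivial fibrations in $\cSet_\mi$. By Lemma \ref{retract}, both $L$ and $L_\mi i^*$ invert them, and hence invert all the structure maps of $D^{J^\bullet}$. As $\Delta^\op$ is weakly contractible, both functors invert $D\to D^\flat$. So it suffices to show that $\ac$ inverts
\[ g\colon B_\mi(i^*X^\flat)\to B(X^\flat). \]

We check the hypotheses of Corollary \ref{criterion}. Every point in degree $0$ is connected to a vertex $b$ of $X$. Put $E=X_{/b}$, and let $t$ be the vertex of $E$ given by the degenerate edge on $b$. We use the map $B_\mi(i^*E^\flat)\to B(E^\flat)$ over $g$. Like $g$, it is an equivalence in degree $0$ by Lemma \ref{active}.

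By Theorem \ref{known}, there is a weak equivalence $i^*X\to U_\mi Y$ with $Y$ a quasicategory; we keep the names $b,t$ for the images of these vertices. For fibrant $D\in\cSet_\mi$, the map $D^{\Box^1_\mi}\to D\times D$ is a fibration. So slices of fibrant objects are fibrant, their projections $\pi$ are fibrations, and they are invariant under weak equivalences of fibrant objects. We thus have compatible weak equivalences
\[ i^*E\to U_\mi(Y^{/b}),\qquad i^*(E_{/t})\to U_\mi\big((Y^{/b})^{/t}\big). \]

Since $t$ is terminal in $Y^{/b}$, the fibration $i^*(E_{/t})\to i^*E$ is trivial. Apply Lemmas \ref{retract} and \ref{terminal} to both $\Box$ and $\Box_\mi$. They show that $t$ is terminal in $LE\simeq\ac B(E^\flat)$ and in $L_\mi i^*E\simeq\ac B_\mi(i^*E^\flat)$.

It remains to produce the right fibrations. The space $D^\flat([1]^m)$ is represented by $\cSet_\mi(\Box^m_\mi\otimes J^\bullet,i^*D)$, so it is the derived mapping space from $\Box^m_\mi$ to $i^*D$. Consequently $E^\flat(P)\to X^\flat(P)$ is equivalent to $\Map(P,Y^{/b})\to\Map(P,Y)$, naturally in $P\in\Box_\mi$. By \eqref{top}, restriction to $\top$ gives an equivalence
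\[ E^\flat(P)\longrightarrow X^\flat(P)\times_{X^\flat([1]^0)}E^\flat([1]^0). \]
This map is natural with respect to all maps of $\Box$ that preserve $\top$, and in particular it is natural on $\Act_k$. Colimits of spaces are stable under base change, so Lemma \ref{active} shows that $B(E^\flat)\to B(X^\flat)$ is a right fibration. The same argument applies to $B_\mi(i^*E^\flat)\to B_\mi(i^*X^\flat)$.
\end{proof}

\begin{corollary}\label{DK}
A map between cubical quasicategories in $\cSet$ is a weak equivalence if and only if it is a DK-equivalence.
\end{corollary}

\begin{proof}
By Theorem \ref{kappa}, $Lf$ is an equivalence if and only if $L_\mi i^*f$ is. This means that $i^*f$ is a weak equivalence, and Theorem \ref{known} applies.
\end{proof}

\section{Comparison with the Joyal model structure}\label{s:comparison}

We can now prove the main theorem. Throughout this section $\cSet$ carries the cellular model structure.

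\begin{theorem}\label{main}
Let $\Box$ be any box category.
\begin{enumerate}
\item The fibrant objects of $\cSet$ are the cubical quasicategories. A map $f$ between them is a fibration if and only if $i^*f$ is one, and a weak equivalence if and only if it is a DK-equivalence.
\item The functors $i_!\colon\cSet_\mi\to\cSet$ and $T\colon\cSet\to\sSet$ are left Quillen equivalences, where $\sSet$ has the Joyal model structure.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $i_!$ preserves cofibrations. By \eqref{Li}, it preserves and reflects weak equivalences. So $i^*$ is right Quillen; in particular, fibrant objects are cubical quasicategories.

For the converse direction of (1), let $f\colon X\to Y$ be a map with $Y$ fibrant and $i^*f$ a fibration. We show that $f$ is a fibration. Factor it as a trivial cofibration $j\colon X\to X'$ followed by a fibration $p\colon X'\to Y$. Both $X$ and $X'$ are cubical quasicategories, so $i^*j$ is a weak equivalence by Corollary \ref{DK}. Form
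\[ M=X\times_{X'}\big((X')^K\times_{Y^K}Y\big), \]
using evaluation at $0$. Let $r\colon M\to X$ be the projection, $q\colon M\to X'$ evaluation at $1$, and $c\colon X\to M$ the inclusion of constant paths. Then $rc=\id$, $qc=j$ and $fr=pq$.

By Theorem \ref{known}, $i^*((X')^K\times_{Y^K}Y)$ is a path object for $i^*X'$ over $i^*Y$. Hence $i^*q\circ i^*c$ is the mapping path factorization of $i^*j$, a map of fibrant objects over $i^*Y$. It follows that $i^*q$ is a fibration and $i^*c$ is a weak equivalence. By two-out-of-three, $i^*q$ is a trivial fibration, so $q$ lifts against the cellular map $j$. We obtain $\ell\colon X'\to M$ with $\ell j=c$ and $q\ell=\id$. Then $r\ell$ is a retraction of $j$ over $Y$, and $f$ is a retract of $p$.

Taking $Y=\Box^0$ shows that cubical quasicategories are fibrant. The general case then describes the fibrations between them, and Corollary \ref{DK} completes (1).

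For (2), let $X$ be fibrant. The composite $L_\mi i^*X\to Li_!i^*X\to LX$ of \eqref{Li} with the counit is $\kappa_X$. By Theorem \ref{kappa}, the counit is a weak equivalence, so $i_!$ is a Quillen equivalence. By Lemma \ref{LT}, $T$ preserves cofibrations and trivial cofibrations. Since $Ti_!=T_\mi$ is a Quillen equivalence, so is $T$.
\end{proof}

\section{Triangulation and monomorphisms}\label{s:mono}

We now ask for a model structure in which every monomorphism is a cofibration and $T$ is still a Quillen equivalence. The obvious necessary condition turns out to be sufficient.

\begin{theorem}\label{mono}
The following are equivalent:
\begin{enumerate}
\item $T$ preserves monomorphisms;
\item $\cSet$ has a model structure, with the monomorphisms as cofibrations, for which $T$ is a left Quillen equivalence to the Joyal model structure.
\end{enumerate}
\end{theorem}

The main point is a statement about the underived counit, which holds for every box category. We begin with a lemma.

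\begin{lemma}\label{Thtpy}
The map $Tf$ is a weak categorical equivalence if $f$ has the right lifting property against all monomorphisms, or if $f=Uq$ for a trivial fibration $q$ of simplicial sets.
\end{lemma}

\begin{proof}
It suffices to find a section $\sigma$ of $f\colon X\to X'$ and a map $X\otimes K\to X$ restricting to $\sigma f$ and $\id$ at the two ends. Indeed, $T(X\otimes K)\cong TX\times T_\mi K$ is a cylinder on $TX$.

In the first case, both maps are obtained by lifting, since $X\sqcup X\to X\otimes K$ is a monomorphism. To see this, note that each end is split by $X\otimes K\to X$, and that the two ends lie over different vertices of $\Box^0\otimes K$.

In the second case, write $q\colon Y\to Y'$. By lifting, choose a section $\tau$ of $q$ and a homotopy $Y\to Y^{T_\mi K}$ from $\tau q$ to $\id$. Applying $U$ gives the required map $UY\to(UY)^K$.
\end{proof}

\begin{proposition}\label{counit}
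For every box category and every quasicategory $Y$, the counit $TUY\to Y$ is a weak categorical equivalence.
\end{proposition}

\begin{proof}
Let $G^n$ be the nerve of the contractible groupoid on $\{0,\dots,n\}$. In this proof, $\Map(S,V)$ denotes the simplicial set $\sSet(S\times G^\bullet,V)$. For a quasicategory $V$, this models the space of functors, and $(NV)_k=\Map(\Delta^k,V)$ \cite{JT07}.

Define a simplicial space $A(Y)$ by letting $A(Y)_k$ be the simplicial set $[n]\mapsto(TU(Y^{G^n}))_k$. By Lemma \ref{active},
\[ A(Y)_k=\colim_{(P,s)\in\Act_k^\op}\Map(P,Y), \]
a strict colimit of simplicial sets. The counits give a map $g\colon A(Y)\to NY$, which is an isomorphism in degree $0$. In $\Psh(\Delta)$, it is the colimit over $[n]\in\Delta^\op$ of the counits of the $Y^{G^n}$. The vertex maps $Y^{G^n}\to Y$ are trivial fibrations. By Lemma \ref{Thtpy}, $\ac g$ is therefore equivalent to the counit of $Y$.

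We again apply Corollary \ref{criterion}. Fix a vertex $b$, put $E=Y^{/b}$ and $t=\id_b$, and consider $A(E)\to NE$ over $g$. The map $NE\to NY$ is a right fibration, and $t$ is terminal in $E$. Since $E^{/t}\to E$ is a trivial fibration, Lemmas \ref{Thtpy} and \ref{terminal} show that $t$ is terminal in $TUE\simeq\ac A(E)$.

It remains to show that $A(E)\to A(Y)$ is a right fibration. The map $A(E)_0\to A(Y)_0$ is a Kan fibration, so pullbacks along it are homotopy pullbacks. Colimits of simplicial sets are stable under base change. Hence we must show that the strict colimit over $\Act_k^\op$ of the maps
\[ \rho_P\colon\Map(P,E)\to\Map(P,Y)\times_{\Map(\top,Y)}\Map(\top,E) \]
is a weak homotopy equivalence.

Put $R=Y^{\Delta^1}\times_YE$, and consider the trivial fibration $q\colon E^{\Delta^1}\to R$. Constant paths embed $E$ in its domain and codomain. By lifting, $q$ has a section $\sigma$ under $E$, and there is a $G^1$-homotopy from $\sigma q$ to $\id$ that is stationary on $E$. For a simplicial set $V$ under $E$, put
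\[ \Phi_P(V)=\Map(P,V)\times_{\Map(\top,V)}\Map(\top,E). \]
The functor $\Map(P,-)$ preserves products, and $\id_{G^1}$ defines an edge of $\Map(P,G^1)$ naturally in $P$. So the section and homotopy induce a section and simplicial homotopy for $\Phi_P(q)$, strictly natural in $\top$-preserving maps of $P$. It follows that $\colim_{\Act_k^\op}\Phi_P(q)$ is a simplicial homotopy equivalence.

Finally, $\rho_P$ is a retract of $\Phi_P(q)$, naturally in such maps. Let $h\colon P\times\Delta^1\to P$ be given by $h(u,0)=u$ and $h(u,1)=\top$; it commutes with $\top$-preserving maps. Suppressing the parameter $G^n$, the inclusions of domains and codomains are
\[ x\mapsto(xh,x(\top)),\qquad (y,e)\mapsto\big((yh,\mathrm{const}_e),e\big). \]
The retractions are
\[ (z,e)\mapsto z|_{P\times\{0\}},\qquad \big((w,z_1),e\big)\mapsto(w|_{P\times\{0\}},e). \]
These are well defined and commute with $\rho_P$ and $\Phi_P(q)$, because $z$ and $w$ are constant on $\{\top\}\times\Delta^1$. Thus $\colim\rho_P$ is a retract of a weak homotopy equivalence.
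\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Left Quillen functors preserve cofibrations, so (2) implies (1). Assume (1), and apply Theorem \ref{smith} to a generating set of monomorphisms and the maps that $T$ takes to weak categorical equivalences. This class is accessible and accessibly embedded, since $T$ preserves filtered colimits. Its monomorphisms are closed under pushout and transfinite composition, since $T$ preserves colimits and monomorphisms. The remaining condition is Lemma \ref{Thtpy}.

In the resulting model structure, $T$ is left Quillen and reflects weak equivalences. It is a Quillen equivalence by Proposition \ref{counit}.
\end{proof}

We do not have a combinatorial description of all box categories satisfying these conditions, but the standard ones are easily handled. The second case below is known; see \cite{ACCRS,CS25,HR22}.

\begin{proposition}
The functor $T$ preserves monomorphisms in each of the following cases.
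\begin{enumerate}
\item Every active map of $\Box$ has a section in $\Box$. This holds when $\Box$ is generated by faces, degeneracies, and any choice of connections and symmetries.
\item $\Box$ is the cartesian box category, whose maps have as coordinates only variables and constants, or $\Box$ contains that category and a connection.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X'\subseteq X$. For active $\varphi$, we have $x\in X'$ if and only if $x\varphi\in X'$. So the diagram computing $(TX')_k$ in Lemma \ref{active} is a summand of the one computing $(TX)_k$.

(2) Let $s_k\colon[k]\to[1]^k$ send $j$ to the vertex whose first $j$ coordinates are $1$ and whose others are $0$. Every monotone $s\colon[k]\to P$ is $\hat ss_k$ for a unique map $\hat s$ of the cartesian box category. For that category, it follows that $(TX)_k\cong X([1]^k)$.

If $\Box$ also contains the connection $\wedge$, then it contains the idempotent $e(x)_r=x_1\wedge\dots\wedge x_r$, whose image is that of $s_k$. Then $s\mapsto\hat se$ exhibits the functor of $k$-simplices as a retract of $\Box([1]^k,-)$. So $(TX)_k$ is a natural retract of $X([1]^k)$. The case of $\vee$ is dual.
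\end{proof}

\begin{example}
Let $\Box$ consist of all monotone maps that take each edge to an edge or a vertex. Let $X_1,X_2\subseteq\Box^2$ be the images of $(x\wedge y,x\vee y)$ and $(x\vee y,x\wedge y)$. A cube lying in both takes values in $\{\bot,\top\}$, and hence is constant. So $X_1\cup X_2$ is obtained by gluing $X_1$ and $X_2$ at two vertices. Its triangulation has two distinct edges over the diagonal of $(\Delta^1)^2$. Thus $T$ does not preserve monomorphisms, although Theorem \ref{main} applies.
\end{example}

\section{Planar box categories}\label{s:planar}

Lastly, we find all box categories for which the main theorem of \cite{DKLS} is true as originally stated.

\begin{definition}
A box category is \emph{planar} if each of its active maps $[1]^m\to[1]^n$ with $n\geq1$ is a product $f_1\times\dots\times f_n$ of maps $f_j\colon[1]^{m_j}\to[1]$.
\end{definition}

Equivalently, every map is a product of maps to $[1]$ and $[1]^0$ followed by the inclusion of a face. The four box categories of \cite{DKLS} are planar. So is the monoidal category generated by $\Box_\mi$ and any family of monotone maps $[1]^m\to[1]$, such as the majority function.

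\begin{theorem}\label{planar}
The following are equivalent:
\begin{enumerate}
\item $\cSet$ has a model structure whose cofibrations are the monomorphisms, whose fibrant objects are the cubical quasicategories, and whose weak equivalences between fibrant objects are the DK-equivalences;
\item every monomorphism of $\cSet$ is cellular;
\item $\Box$ is planar.
\end{enumerate}
In this case $T$ is a left Quillen equivalence from the model structure in \textup{(1)}.
\end{theorem}

We need a combinatorial lemma, which is part of the structure theorem of Krishnan and Rudman for interval-preserving maps \cite{KR25}. We give a direct proof.

\begin{lemma}\label{disjoint}
Suppose that every active map of $\Box$ is surjective. Then no two coordinates of a map in $\Box$ depend on a common variable.
\end{lemma}

\begin{proof}
Otherwise, composing with degeneracies gives a map $(f,g)$ to $[1]^2$ in $\Box$ with both coordinates depending on a variable $z$. Write vertices of the domain as $(w,z)$. Call $w$ \emph{$f$-pivotal} if $f(w,0)<f(w,1)$, and similarly for $g$. No $w$ is pivotal for both, since the diagonal $[1]\to[1]^2$ is active and not surjective.

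Choose an $f$-pivotal $u$ and a $g$-pivotal $v$ at minimal Hamming distance, and restrict $w$ to the smallest face containing both. Then $u$ is the only $f$-pivotal vertex.

Suppose that $g(u,0)=g(u,1)=0$. On the face $[(u,0),(\top,1)]$ the map $(f,g)$ is active, since $g(\top,1)\geq g(v,1)=1$. On this face $f$ vanishes only at $(u,0)$, so the value $(0,1)$ is missed. This is a contradiction. If instead $g(u,0)=g(u,1)=1$, the dual argument on $[(\bot,0),(u,1)]$ shows that $(1,0)$ is missed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Theorem \ref{main} shows that (2) implies (1). It also gives the last assertion, since cofibrations and fibrant objects determine a model structure.

Assume (1). For $A\in\cSet$, the small object argument gives $A\subseteq\tilde A$, obtained by attaching cells along boundary inclusions, with $i^*\tilde A\to\Box^0_\mi$ a trivial fibration. Then $\tilde A$ is a cubical quasicategory that is DK-equivalent to a point. By (1), it has the extension property against all monomorphisms. Each cube of $\tilde A$ outside $A$ is uniquely of the form $c\psi$, with $c$ an attached cell and $\psi$ active. In particular, its composite with an active map is again outside $A$.

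\emph{Every active map has a section.} Let $\varphi\colon P\to[1]^n$ be active, with $n\geq1$. Let $A\subseteq\Box^n$ be the union of $\bd\Box^n$ and the image of $\varphi$, and extend $A\to\tilde A$ to $x\colon\Box^n\to\tilde A$. Since $x\varphi$ lies in $A$, so does $x$. Thus $x$ is an endomorphism of $[1]^n$ fixing every vertex, so it is the identity. Being active, it lies in the image of $\varphi$, as required.

\emph{Every automorphism is an identity.} Suppose $\theta\neq\id$ is an automorphism of $[1]^n$ in $\Box$. It permutes the coordinates and generates a group $G$. Put $A=\bd\Box^n/G$, and extend $A\to\tilde A$ to $\Box^n/G$. This gives an $n$-cube $x$ of $\tilde A$ with $x\theta=x$, which takes distinct values on the vertices of any maximal chain. Hence $x$ does not factor through any map $[1]^n\to[1]^r$ with $r<n$. In particular $x\notin A$, so $x=c\psi$ with $\psi\colon[1]^n\to[1]^r$ active and $r\geq n$. As $\psi$ is surjective, it is bijective. But uniqueness gives $\psi\theta=\psi$, a contradiction.

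Now let $\varphi=(f_1,\dots,f_n)$ be active, and let $V_j$ be the set of variables on which $f_j$ depends. These sets are nonempty, and they are disjoint by Lemma \ref{disjoint}. Given $a_j\in V_j$, choose for each $j$ an edge of $[1]^{V_j}$ in direction $a_j$ on which $f_j$ is not constant. Fix the remaining variables arbitrarily. The restriction of $\varphi$ to the resulting face is a permutation of coordinates. It has finite order, so it is an automorphism in $\Box$, and hence the identity. Thus $a_1<\dots<a_n$ for all choices, which proves (3).

Finally, assume (3). Non-identity active maps then lower dimension. Let $\varphi$ be active, with $f_j$ and $V_j$ as above. The face inclusions that are sections of $\varphi$ are exactly those constructed in the previous paragraph. So $\varphi$ has a section. Its sections determine $V_j$, as the set of possible $j$-th free variables. They also determine the edges of $[1]^{V_j}$ on which $f_j$ is not constant, and hence they determine $f_j$.

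It follows that the face inclusions and the active maps make $\Box$ an Eilenberg--Zilber category in the sense of \cite[Def.~1.3.1]{Cis19}, with boundaries $\bd\Box^n$. The skeletal filtration \cite[Thm.~1.3.8]{Cis19} then shows that every monomorphism is cellular.
\end{proof}

We close by showing that the conditions of Definition \ref{box} cannot be omitted from Theorem \ref{main}. Recall that the squares of a cubical quasicategory have exactly those boundaries that commute in its homotopy category \cite[\S2.3]{DKLS}.

\begin{remark}\label{reversal}
Suppose that $\Box$ is allowed to contain a function that is not monotone. Composing with faces and degeneracies, it contains the reversal $\rho$ of $[1]$. Given an edge $f$ of a cubical quasicategory, take a square whose two edges leaving $\bot$ are $f$ and whose other edges are degenerate. Acting by $\rho\times\id$ shows that $f$ has a right inverse in the homotopy category. So all homotopy categories are groupoids.
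\end{remark}

\begin{remark}\label{closure}
Let $\Box$ be generated, under composition only, by $\Box_\mi$ and the diagonal $[1]\to[1]^2$. A presheaf is a minimal cubical set with an operation $d$ from squares to edges. This operation must have the correct endpoints and send both degeneracies of an edge to that edge. Take the cubical nerve of $\mathbb{Z}/2$, and change $d$ on the square whose four edges are nontrivial. This gives a cubical quasicategory $X$ in which $d$ does not always compute the composite in the homotopy category.

If the main theorem held, a cofibrant replacement $X'$ of $X$ would admit a DK-equivalence to $UY$ for some quasicategory $Y$. In $UY$ the operation $d$ does compute composites. It would then do so in $X'$, and hence in its quotient $X$, a contradiction.
\end{remark}

\end{document}
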